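# A short proof of exact recovery in blind two-dimensional super-resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suliman and Dai's theorem states that atomic norm minimization recovers $R$ separated delay–Doppler shifts of unknown waveforms, lying in a random $K$-dimensional subspace, from about $RK$ samples. We give a short proof that constructs no random dual certificate. It compares the atomic and Frobenius norms twice, once on the null space of the measurements and once on the descent cone. The proof also removes the randomness assumption on the waveform coefficients, gives recovery of all signals simultaneously, saves a logarithm, and lowers the separation constant from $2.38$ to $2.25$.

## 1. Introduction

### The problem

Let $L=2N+1\ge3$, $1\le K\le L$ and $\mathbb T=\mathbb R/\mathbb Z$. For $r=(\tau,f)\in\mathbb T^2$ define $a(r)\in\mathbb R^{L^2}$ by
$$
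a(r)_{(k,l)}=\mathsf D(k/L-f)\,\mathsf D(l/L-\tau)\quad(|k|,|l|\le N),\qquad \mathsf D(t)=\frac1L\sum_{|n|\le N}e^{2\pi int}.
$$
The *atoms* are the $K\times L^2$ matrices $h\,a(r)^*$, where $h\in\mathbb C^K$ is a unit vector. Their convex hull is the unit ball of the *atomic norm* $\|\cdot\|_{\mathcal A}$.

Given $D\in\mathbb C^{L\times K}$, with rows indexed modulo $L$, the measurement map is
$$
\mathcal X(Z)_p=\sum_{b=1}^K\ \sum_{|k|,|l|\le N}Z_{b,(k,l)}\,e^{2\pi ipk/L}D_{p-l,b},\qquad |p|\le N .
$$
The unknown signal is
$$
U=\sum_{j=1}^Rc_jh_j\,a(r_j)^*,\qquad c_j\in\mathbb C\setminus\{0\},\quad |h_j|=1. \tag{1}
$$
Thus $\mathcal X(U)$ is a superposition of the waveforms $Dh_j$, delayed by $\tau_j$ and Doppler-shifted by $f_j$. Call $U$ *$\Delta$-separated* if the $r_j$ have pairwise $\ell_\infty$ distance at least $\Delta$ on $\mathbb T^2$. The recovery program is
$$
\text{minimize }\|\widetilde U\|_{\mathcal A}\quad\text{subject to}\quad \mathcal X(\widetilde U)=\mathcal X(U). \tag{2}
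$$

### Previous results

Suliman and Dai [1, Theorem 1] make the following assumptions.

- The entries of $D$ are independent, centered and of variance one, with independent real and imaginary parts.
- Each column $d$ of $D$ is $\widetilde K$-concentrated, with $\widetilde K\ge1$. This means that $\mathbb P(|\varphi(d)-\mathbb E\varphi(d)|\ge t)\le Ce^{-ct^2/\widetilde K^2}$ for all 1-Lipschitz $\varphi$, where $C,c$ are universal.
- The $h_j$ are random and uniform on the unit sphere.
- $U$ is $2.38/N$-separated and $N\ge512$.

Their theorem states that $U$ solves (2) with probability at least $1-\delta$, provided that
$$
L\ge C_1RK\widetilde K^4\log^2\!\Big(\frac{C_2R^2K^2L^3}{\delta}\Big)\log^2\!\Big(\frac{C_2(K+1)L^3}{\delta}\Big). \tag{3}
$$

Their argument follows the scheme of [3, 4, 5]. It builds a dual polynomial from random kernels by inverting a random interpolation matrix. It compares this polynomial and its derivatives with deterministic ones, first on a grid and then everywhere. Finally it invokes the numerical estimates of Candès and Fernandez-Granda [2]. This takes sixteen lemmas and nineteen appendices, and I know of no other proof.

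The proof of [1, Lemma 1] also uses the inequality $\|A\|\le\sqrt K\max|A_{ij}|$ for $K\times K$ matrices, which fails for the all-ones matrix. This is a further reason to want an independent proof.

The non-blind case $K=1$ is due to Heckel, Morgenshtern and Soltanolkotabi [4], with $L\ge CR\log^3(L/\delta)$; see also [6, 7]. They assume random signs and state their belief that this assumption is unnecessary. For off-the-grid problems with independent measurements, Poon, Keriven and Peyré [8] avoid random signs by a golfing scheme, but the measurements here are dependent. For $K=1$ and shifts on the $1/L$ grid, Krahmer, Mendelson and Rauhut [9] prove uniform recovery by chaining. When all $L^2$ Fourier coefficients of a scalar measure are observed, separation $1.68/N$ suffices [10].

### What is new

We assume only the following.

**(D)** The $2LK$ real and imaginary parts of the entries of $D$ are independent and centered, with subgaussian ($\psi_2$) norm at most $\kappa$, where $\kappa\ge1$. Each entry satisfies $\mathbb E|D_{pb}|^2=1$.

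**Theorem.** *There is an absolute constant $C$ with the following property. Assume (D), let $0<\delta<1$, and suppose that*
$$
L\ge C\kappa^4R\,\big(K+\log(L/\delta)\big)\log^2L. \tag{4}
$$
*Then, with probability at least $1-\delta$, every $9/(4N)$-separated signal $U$ of the form (1) is the unique solution of (2).*

This contains [1, Theorem 1]. Applying $\widetilde K$-concentration to the real and imaginary parts of a coordinate gives (D) with $\kappa\le C\widetilde K$. Also,
$$
\big(K+\log(L/\delta)\big)\log^2L\le 2K\log^3(L/\delta),
$$
so (3), with $C_2=1$ and $C_1$ large, implies (4). For $K=1$ the Theorem removes the random sign assumption from [4].

Below, $C$ denotes absolute constants that may change from line to line. The Theorem follows from two inequalities.

**Proposition A (null space).** *Under (D), with probability at least $1-\delta$, every $Z\in\ker\mathcal X$ satisfies*
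$$
\|Z\|_F^2\le \frac{C\kappa^4\big(K+\log(L/\delta)\big)\log^2L}{L}\,\|Z\|_{\mathcal A}^2 .
$$

**Proposition B (descent cone).** *Let $N\ge3$ and let $U$ in (1) be $9/(4N)$-separated. If $\|U+Z\|_{\mathcal A}\le\|U\|_{\mathcal A}$, then*
$$
\|Z\|_{\mathcal A}^2\le CR\,\|Z\|_F^2 .
$$

*Proof of the Theorem.* Work on the event of Proposition A, which does not depend on $U$. Suppose that $U+Z$ is feasible for (2) and $\|U+Z\|_{\mathcal A}\le\|U\|_{\mathcal A}$. If the constant in (4) is large, then $N\ge3$ and the two propositions give $\|Z\|_F^2\le\frac12\|Z\|_F^2$. Hence $Z=0$. ∎

### Tools and credit

Beyond elementary analysis, we use four general results: the Hanson–Wright inequality, the matrix Bernstein inequality, Bernstein's inequality for trigonometric polynomials, and Brouwer's fixed point theorem. We use no result about super-resolution or restricted isometries.

The descent cone criterion is standard [11], as is deducing sparse recovery from a norm comparison on the null space [12]. Section 3 uses Maurey's empirical method [13], which is combined with chaining in [9, 14]. Here we bound one singular value at a time, which makes chaining unnecessary.

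Section 4 uses the idea from [2] of interpolating values and gradients by translates of a kernel. Our kernel is the cube of Ingham's [15]. Proposition B is related to the one-dimensional stability estimates of [16].

## 2. Two ways to view a matrix

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\langle Y,Z\rangle=\operatorname{Re}\operatorname{tr}(Y^*Z)$. Summing a geometric series gives
$$
\sum_{|k|\le N}\mathsf D(k/L-t)\,e^{2\pi ipk/L}=e^{2\pi ipt}\qquad(|p|\le N). \tag{5}
$$

**As a polynomial.** Let $\mathcal P$ be the space of trigonometric polynomials $\mathbb T^2\to\mathbb C^K$ of degree at most $N$ in each variable. By Parseval's identity, the coordinates of $a(r)$ form an orthogonal basis of the scalar polynomials of this degree, and each has $L^2$ norm $1/L$. We therefore identify $P\in\mathbb C^{K\times L^2}$ with the polynomial $P(r)=Pa(r)$ in $\mathcal P$. Then
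$$
\langle P,h\,a(r)^*\rangle=\operatorname{Re}P(r)^*h,\qquad \|P\|_F^2=L^2\int_{\mathbb T^2}|P(r)|^2\,dr. \tag{6}
$$
In particular, the norm dual to $\|\cdot\|_{\mathcal A}$ is $\|P\|_\infty=\max_r|P(r)|$.

Bernstein's inequality says that $\|g'\|_\infty\le2\pi N\|g\|_\infty$ for a scalar trigonometric polynomial $g$ of degree $N$ on $\mathbb T$. Applied to $h^*P$ in each variable, it bounds directional derivatives:
$$
\|\partial_vP\|_\infty\le4\pi N\,|v|_\infty\,\|P\|_\infty . \tag{7}
$$

**As an operator acting on $D$.** On $\mathbb C^L$ define $(\mathsf Mx)_p=e^{2\pi ip/L}x_p$ and $(\mathsf Sx)_p=x_{p-1}$. Let $\xi\in\mathbb C^{LK}$ be the stacked columns of $D$. Then $\mathcal X(Z)=A_Z\xi$, where $A_Z$ is the $L\times LK$ matrix whose $b$-th block is $\sum_{k,l}Z_{b,(k,l)}\mathsf M^k\mathsf S^l$. The matrices $\mathsf M^k\mathsf S^l$ are orthogonal in the trace inner product, so
$$
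\|A_Z\|_F^2=L\|Z\|_F^2 . \tag{8}
$$
For an atom $Z=h\,a(r)^*$ we have $A_Z=h^{T}\otimes W$, where
$$
W=\Big(\sum_k\mathsf D(k/L-f)\mathsf M^k\Big)\Big(\sum_l\mathsf D(l/L-\tau)\mathsf S^l\Big).
$$
The eigenvalues of the unitary matrices $\mathsf M$ and $\mathsf S$ are $L$-th roots of unity, so both factors of $W$ are unitary by (5). Hence $\|A_Z\|=1$ for every atom $Z$.

## 3. The null space

Put $n=LK$, and let $\sigma_k$ denote the $k$-th largest singular value. We need two standard estimates.

**Hanson–Wright** [17, Theorem 1.1]. If $x$ has independent, centered, real coordinates with $\psi_2$ norm at most $\kappa$, then
$$
\mathbb P\big(|x^T\Pi x-\mathbb Ex^T\Pi x|>t\big)\le2\exp\Big(-c\min\Big\{\frac{t^2}{\kappa^4\|\Pi\|_F^2},\frac t{\kappa^2\|\Pi\|}\Big\}\Big).
$$
Suppose $V\in\mathbb C^{k\times n}$ has orthonormal rows. Then $|V\xi|^2$ has mean $k$, and it is such a quadratic form in $(\operatorname{Re}\xi,\operatorname{Im}\xi)$, with $\Pi$ an orthogonal projection of rank $2k$. Take $t=k/2$. By the singular value decomposition, each fixed $\Gamma\in\mathbb C^{k\times n}$ with $k\le n$ satisfies
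$$
\tfrac12\sqrt k\,\sigma_k(\Gamma)\le|\Gamma\xi|\le2\sqrt k\,\|\Gamma\| \tag{9}
$$
with probability at least $1-2e^{-c_0k/\kappa^4}$, where $c_0>0$ is absolute.

**Matrix Bernstein** [18, Theorem 6.1.1]. A sum of $m$ independent centered $L\times n$ matrices, each of norm at most 2, has expected norm at most
$$
\sqrt{8m\log(L+n)}+\tfrac23\log(L+n).
$$
Consequently, if $A_1,\dots,A_m$ are independent, with mean $A$ and $\|A_i\|\le1$, and if $m\ge\log(2n)$, then
$$
\mathbb E\Big\|\frac1m\sum_iA_i-A\Big\|\le\eta:=4\sqrt{\frac{\log(2n)}m}. \tag{10}
$$

**Lemma 1.** *Let $\mathcal N$ be a finite set of $L\times n$ matrices of norm at most 1, and put $H=\log(2L|\mathcal N|/\delta)$. With probability at least $1-\delta$, every $A\in\operatorname{conv}\mathcal N$ with $A\xi=0$ satisfies*
$$
\sigma_k(A)^2\le\frac{C\kappa^4H\log(2n)}{k}\qquad(1\le k\le L).
$$

*Proof.* Fix $k$ and put $m=\lfloor c_0k/(3\kappa^4H)\rfloor$. If $m<\log(2n)$, the bound follows from $\sigma_k(A)\le1$. So assume $m\ge\log(2n)$.

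Let $\mathcal B$ be the set of averages of $m$ elements of $\mathcal N$, with repetitions allowed. Note that $\mathcal N\subset\mathcal B$. For each $B\in\mathcal B$, use its top $k$ left singular vectors to fix a $k\times L$ matrix $V_B$ with orthonormal rows and $\sigma_k(V_BB)=\sigma_k(B)$.

By a union bound, (9) holds for all the matrices $\Gamma=V_BB'$ with $B,B'\in\mathcal B$, except with probability at most
$$
2|\mathcal N|^{2m}e^{-c_0k/\kappa^4}\le2e^{2mH-3mH}\le\delta/L .
$$
Fix $\xi$ for which all these inequalities hold.

Let $A\in\operatorname{conv}\mathcal N$ satisfy $A\xi=0$. Draw $A_1,\dots,A_m$ independently from a distribution on $\mathcal N$ with mean $A$, and let $B'$ be their average. Expectations now refer only to this sampling.

By (10), we can fix $B\in\mathcal B$ with $\|B-A\|\le\eta$. Put $V=V_B$. The vectors $VA_i\xi$ are independent and have mean $VA\xi=0$. By the upper bound in (9), they have length at most $2\sqrt k$. Therefore
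$$
\mathbb E|VB'\xi|^2\le4k/m .
$$
Singular values are 1-Lipschitz in the operator norm. Together with the lower bound in (9), this gives
$$
\sigma_k(A)\le\sigma_k(VB)+\eta\le\sigma_k(VB')+\|B'-A\|+2\eta\le\frac{2|VB'\xi|}{\sqrt k}+\|B'-A\|+2\eta .
$$
Taking expectations yields $\sigma_k(A)\le4/\sqrt m+3\eta\le4\eta$, which is the required bound. A union bound over $k$ completes the proof. ∎

*Proof of Proposition A.* Consider the atoms $h\,a(r)^*$ with $r$ on the grid of spacing $1/(13N)$ and $h$ in a $\frac12$-net of the unit sphere of $\mathbb C^K$ of size at most $5^{2K}$. Call this finite set $\mathcal A_0$.

By (7), the maximum of $|P|$ on the grid is at least $\frac12\|P\|_\infty$. By (6), it follows that
$$
\max_{Y\in\mathcal A_0}\langle P,Y\rangle\ge\tfrac14\|P\|_\infty\qquad\text{for all }P .
$$
By the separating hyperplane theorem, $\operatorname{conv}\mathcal A_0$ contains the atomic norm ball of radius $\frac14$.

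Apply Lemma 1 to $\mathcal N=\{A_Y:Y\in\mathcal A_0\}$. Here $H\le C(K+\log(L/\delta))$ and $\log(2n)\le C\log L$. If $\mathcal X(Z)=0$ and $\|Z\|_{\mathcal A}=\frac14$, then (8) and $\sum_{k\le L}1/k\le2\log L$ give
$$
L\|Z\|_F^2=\sum_{k=1}^L\sigma_k(A_Z)^2\le C\kappa^4\big(K+\log(L/\delta)\big)\log^2L .
$$
The proposition follows by homogeneity. ∎

## 4. The descent cone

This section is deterministic. Its main step shows that any small polynomial can be corrected to a subgradient of the atomic norm at $U$, using a correction of Frobenius norm $O(\sqrt R)$.

**Lemma 2.** *Let $N\ge3$, let $r_1,\dots,r_R$ be $9/(4N)$-separated, and let $u_1,\dots,u_R\in\mathbb C^K$ be unit vectors. For every $P\in\mathcal P$ with $\|P\|_\infty\le10^{-4}$ there is $Q\in\mathcal P$ such that*
$$
(P+Q)(r_j)=u_j\ \text{ for all }j,\qquad\|P+Q\|_\infty\le1,\qquad\|Q\|_F^2\le CR .
$$

*Proof of Proposition B.* Write $c_jh_j=|c_j|u_j$. By duality, choose $P$ with $\|P\|_\infty\le10^{-4}$ and $\langle P,Z\rangle=10^{-4}\|Z\|_{\mathcal A}$. With $Q$ from Lemma 2,
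$$
\sum_j|c_j|\ge\|U\|_{\mathcal A}\ge\|U+Z\|_{\mathcal A}\ge\langle P+Q,U+Z\rangle=\sum_j|c_j|+10^{-4}\|Z\|_{\mathcal A}+\langle Q,Z\rangle .
$$
Hence $\|Z\|_{\mathcal A}\le10^4\|Q\|_F\|Z\|_F\le C\sqrt R\,\|Z\|_F$. ∎

### The kernel

To prove Lemma 2, we split a band-limited kernel into its main lobe and a small tail. Put
$$
\phi(t)=\Big(\frac{\cos(\pi t/2)}{1-t^2}\Big)^3,\qquad\phi_0=\phi\,\mathbf 1_{(-3,3)},\qquad\phi_1=\phi-\phi_0 .
$$
Since $\phi$ has triple zeros at $\pm3$, both $\phi_0$ and $\phi_1$ are $C^2$. On $\mathbb R^2$ put
$$
\Phi(x)=\phi(x_1)\phi(x_2),\qquad\Phi_0(x)=\phi_0(x_1)\phi_0(x_2),\qquad\Phi_1=\Phi-\Phi_0 .
$$

For a $C^2$ function $F$ on $\mathbb R$ or $\mathbb R^2$, write $F\prec(M,\lambda)$ if
$$
|\partial_v^kF(x)|\le M(x)\lambda^k\qquad\text{for }k=0,1,2,\text{ all }x,\text{ and all }|v|_\infty\le1 .
$$
By Leibniz's rule, when functions are multiplied, their bounds $M$ multiply and their rates $\lambda$ add.

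Let $\mathcal L$ be the compact convex set of affine maps $\ell:\mathbb R^2\to\mathbb C^K$ with $|\ell|\le\frac32$ on $[-3,3]^2$.

**Lemma 3.** *Let $\Lambda\subset\mathbb R^2$ have pairwise $\ell_\infty$ distances at least 3.*

*(a) For $\ell\in\mathcal L$ we have $\int|\ell\Phi|\le C$, and $\int\ell(x)\Phi(x)e^{-i\omega\cdot x}dx=0$ whenever $|\omega|_\infty>3\pi/2$.*

*(b) We have $\Phi_0\ge0$ and $\Phi_0(0)=1$, and for every $x$,*
$$
\sum_{z\in\Lambda}\Phi_0(x-z)\Big(1+\frac8{19}|x-z|_\infty^2\Big)\le1 .
$$

*(c) For any $\ell_z\in\mathcal L$, the function $T(x)=\sum_{z\in\Lambda}(\ell_z\Phi_1)(x-z)$ is $C^2$ and satisfies $T\prec(\frac1{40},5.6)$.*

*Proof.* **(a)** We have $\phi(t)=O(|t|^{-6})$ and
$$
\frac{\cos(\pi t/2)}{1-t^2}=\frac12\int_{-\pi/2}^{\pi/2}e^{i\omega t}\cos\omega\,d\omega .
$$
So $\phi$ is the characteristic function of a probability distribution on $[-3\pi/2,3\pi/2]$. Multiplication by an affine function does not enlarge the support of the Fourier transform. This proves (a).

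The second moment of this distribution is $3(\pi^2/4-2)<(6/5)^2$. We record the consequence
$$
\phi_0\prec\big(\mathbf 1_{(-3,3)},\tfrac65\big). \tag{11}
$$

**(b)** The product formula for the cosine gives
$$
\phi(t)=\prod_{\nu=3,5,7,\dots}(1-t^2/\nu^2)^3,\qquad\cos^2(\pi t/6)=\prod_{\nu=3,9,15,\dots}(1-t^2/\nu^2)^2 .
$$
For $|t|\le3$ all factors are nonnegative, and the second product is part of the first. Bounding the remaining factors by $1-s\le e^{-s}$ gives
$$
0\le\phi_0(t)\le e^{-\gamma t^2}\psi(t),\qquad\psi(t)=\cos^2(\pi t/6)\,\mathbf 1_{(-3,3)}(t),
$$
where
$$
\gamma=3\Big(\frac{\pi^2}8-1\Big)-\frac{\pi^2}{36}=0.4269\ldots>\frac8{19}.
$$
It therefore suffices to show that $\sum_z\psi(x_1-z_1)\psi(x_2-z_2)\le1$.

Let $\rho$ be the probability measure with density $\frac\pi6\cos(\pi t/3)$ on $[-\frac32,\frac32]$. Direct integration gives $\psi(t)=\rho([t-\frac32,t+\frac32])$. Thus the summands are the $\rho\otimes\rho$ measures of the squares of side 3 centered at the points $x-z$. These squares have disjoint interiors, so the sum is at most 1.

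**(c)** Put $w(t)=(t^2-1)^{-3}\mathbf 1_{|t|>3}$. We first show that
$$
\phi_1\prec(w,4). \tag{12}
$$
By symmetry, take $t>3$. Then $w'=-pw$ and $w''=qw$, where
$$
0<p=\frac3{t-1}+\frac3{t+1}\le\frac94,\qquad 0<q=p^2+\frac3{(t-1)^2}+\frac3{(t+1)^2}\le6 .
$$
Write $\mathsf c=\cos(\pi t/2)$ and $\mathsf s=\sin(\pi t/2)$, so that $\phi=-w\mathsf c^3$. Then $|\phi|\le w$. Using $5|\mathsf{sc}|\le4\mathsf s^2+\frac{25}{16}\mathsf c^2$, we get
$$
|\phi'|/w=\big|p\mathsf c^3+\tfrac{3\pi}2\mathsf s\mathsf c^2\big|\le\tfrac94\mathsf c^2+5|\mathsf{sc}|\le4 .
$$
Next,
$$
|\phi''|/w=\Big|\tfrac{3\pi^2}2\mathsf s^2\mathsf c-\big(\tfrac{3\pi^2}4-q\big)\mathsf c^3+3\pi p\,\mathsf s\mathsf c^2\Big| .
$$
Here $|\mathsf s^2\mathsf c|$ and $|\mathsf s\mathsf c^2|$ are at most $2/(3\sqrt3)<0.4$. The first two terms have opposite signs, and each has modulus at most $7.5$. The third has modulus at most $8.5$. So $|\phi''|\le16w$, which proves (12).

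For $\ell\in\mathcal L$, interpolating linearly between opposite boundary points of $[-3,3]^2$ shows that
$$
\ell\prec\big(\tfrac32\max(1,|x|_\infty/3),\tfrac13\big).
$$
By (11) and (12), both $\phi_0$ and $\phi$ are $\prec(\mathbf 1_{(-3,3)}+12w,\frac65)$. Put
$$
\alpha(t)=|t|\,w(t)/3,\qquad\beta=\mathbf 1_{(-3,3)}+12\alpha .
$$
We have $\Phi_1(x)=\phi_1(x_1)\phi(x_2)+\phi_0(x_1)\phi_1(x_2)$ and $4+\frac65+\frac13<5.6$. Leibniz's rule therefore gives
$$
\ell\Phi_1\prec\Big(\tfrac32\big[\alpha(x_1)\beta(x_2)+\beta(x_1)\alpha(x_2)\big],\ 5.6\Big). \tag{13}
$$

Let $I_\nu=[3\nu,3\nu+3)$ for $\nu\in\mathbb Z$. Since $\alpha$ is even and decreases on $(3,\infty)$,
$$
\mu:=\sum_\nu\sup_{I_\nu}\alpha=2\sum_{\nu\ge1}\frac{\nu}{(9\nu^2-1)^3}\le\frac1{256}\sum_{\nu\ge1}\nu^{-5}<\frac{1.04}{256}<\frac1{246}.
$$
The corresponding sum for $\beta$ is $2+12\mu$. Each square $I_\nu\times I_{\nu'}$ contains at most one of the points $x-z$. So the bounds in (13), evaluated at these points, sum to at most
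$$
3\mu(2+12\mu)<\frac{1512}{246^2}<\frac1{40}.
$$
The same bounds show that the series for $T$ and its first two derivatives converge locally uniformly. ∎

### Proof of Lemma 2

Use the variable $x=\Omega r$, where $\Omega=4N/3\ge4$. Let $z_j=\Omega r_j$ and
$$
\Lambda=\{z_1,\dots,z_R\}+\Omega\mathbb Z^2 .
$$
The points of $\Lambda$ have pairwise $\ell_\infty$ distance at least 3. In this variable, (7) gives $P\prec(10^{-4},3\pi)$, and hence $P\prec(\frac1{100},1)$.

Given $\ell_1,\dots,\ell_R\in\mathcal L$, put $\ell_z=\ell_j$ and $u_z=u_j$ for $z\in z_j+\Omega\mathbb Z^2$. Define the $\Omega$-periodic functions
$$
Q(x)=\sum_{z\in\Lambda}(\ell_z\Phi)(x-z),\qquad G(x)=P(x)+\sum_{z\in\Lambda}(\ell_z\Phi_1)(x-z).
$$
The Fourier coefficient of $Q$ at $k\in\mathbb Z^2$ is a linear combination of the Fourier transforms of the $\ell_j\Phi$ at $2\pi k/\Omega=3\pi k/(2N)$. By Lemma 3(a), it vanishes when $|k|_\infty>N$. Thus $Q\in\mathcal P$.

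By Lemma 3(c), for $|v|_\infty\le1$,
$$
|G|\le\tfrac1{20},\qquad|\partial_vG|\le\tfrac3{20},\qquad|\partial_v^2G|\le\tfrac45 . \tag{14}
$$

**Choice of the $\ell_j$.** Define
$$
\widetilde\ell_j(v)=u_j-G(z_j)-\partial_vG(z_j).
$$
On $[-3,3]^2$ we have $|\widetilde\ell_j|\le1+\frac1{20}+\frac9{20}=\frac32$. So $(\ell_j)\mapsto(\widetilde\ell_j)$ is an affine map of the finite-dimensional compact convex set $\mathcal L^R$ into itself. By Brouwer's theorem it has a fixed point, which we use from now on. Taylor's theorem, (14) and periodicity give
$$
|G(x)+\ell_z(x-z)-u_z|\le\tfrac25|x-z|_\infty^2\qquad(z\in\Lambda). \tag{15}
$$

**Verification.** Fix $x$, and put $\theta_z=\Phi_0(x-z)$ and $\theta=\sum_z\theta_z$. By Lemma 3(b), $\theta_z\ge0$ and $\theta\le1$. The definitions of $Q$ and $G$ express $P+Q$ as a convex combination:
$$
(P+Q)(x)=(1-\theta)\,G(x)+\sum_z\theta_z\big(G(x)+\ell_z(x-z)\big).
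$$
At $x=z_j$ we have $\theta_{z_j}=1$, so $(P+Q)(z_j)=u_j$ by (15). For general $x$, (14), (15) and Lemma 3(b) give
$$
|(P+Q)(x)|\le\frac{1-\theta}{20}+\sum_z\theta_z\Big(1+\frac25|x-z|_\infty^2\Big)=\frac1{20}+\frac{19}{20}\sum_z\theta_z\Big(1+\frac8{19}|x-z|_\infty^2\Big)\le1 .
$$
In particular $\|Q\|_\infty\le2$. Finally, by (6) and Lemma 3(a),
$$
\|Q\|_F^2\le\frac{2L^2}{\Omega^2}\int_{[0,\Omega]^2}|Q(x)|\,dx\le\frac{2L^2}{\Omega^2}\sum_{j=1}^R\int_{\mathbb R^2}|\ell_j\Phi|\le CR .
$$
This proves Lemma 2 and completes the proof of the Theorem. ∎

**Remark (recovering the parameters).** Since $\gamma>8/19$, the inequality in Lemma 3(b) is strict for $x\notin\Lambda$. Taking $P=0$ therefore gives $Q(r_j)=u_j$ and $|Q|<1$ elsewhere. Pairing $U$ with $Q$ shows that $\|U\|_{\mathcal A}=\sum_j|c_j|$, and that any atomic decomposition attaining this norm uses only the points $r_j$. The vectors $a(r_j)$ are linearly independent, because arbitrary unit vectors can be interpolated at the $r_j$. So $U$ determines $R$, the shifts $r_j$ and the products $c_jh_j$.
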